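\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Frequent points for arbitrary random walks]{Frequent Points for Arbitrary Random Walks in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Erd\H{o}s--Taylor law for every genuinely two-dimensional random walk in $\Z^2$, with no symmetry, moment or uniformity assumption. If $G_n$ is the expected number of visits to the origin by time $n$, and $L_n^*$ is the number of visits to the most visited site, then almost surely $-\log(1-1/G_n)\,L_n^*=\log n+O(\log\log n)$. The order of the error cannot be improved. We also count the points visited at least $m$ times, for all $m$ at once, up to a power of $\log n$. The main new tool is an approximate concavity property of the Green's function that holds for all such walks.
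\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Taylor \cite{ET} conjectured, and Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved, that for simple random walk in $\Z^2$ the number $L_n^*$ of visits to the most visited site by time $n$ satisfies
\begin{equation}\label{ET}
\lim_{n\to\infty}\frac{L_n^*}{(\log n)^2}=\frac1\pi\quad\text{a.s.}
\end{equation}
The method of \cite{DPRZ} needs moments of all orders, and its authors asked whether finite variance is enough. Rosen \cite{R1} found a proof that avoids Brownian motion. Bass and Rosen \cite{BR} extended it to symmetric walks with more than three moments whose jumps satisfy a uniformity condition. The most general result we know of is due to Jego \cite{J1}, who treated all symmetric walks with finite variance. His proof uses the Gaussian free field, and so depends on symmetry. As for the rate of convergence in \eqref{ET}, Hao, Li, Okada and Zheng \cite[Proposition 1.3]{HLOZ} showed for simple random walk that eventually $L_n^*\ge\pi^{-1}(\log n)^2-(\log n)^{8/5+\delta}$.

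In this paper we remove the symmetry and moment assumptions altogether, and we obtain an error term of the correct order. Let $X_j$, $j\ge0$, be a random walk in $\Z^2$ started at $0$, and let $p_j(x)=\P(X_j=x)$. We assume only that the walk is \emph{genuinely two-dimensional}, meaning that the support of $X_1$ spans $\R^2$, and that $p_j(0)>0$ for some $j\ge1$. (If the last condition fails, no site is visited twice.) Let $L_n^x$ be the number of $j\in[0,n]$ with $X_j=x$, let $L_n^*=\max_xL_n^x$, and put
\[
G_n=\sum_{j=0}^np_j(0),\qquad \la(t)=-\log\Big(1-\frac1t\Big),\qquad \la_n=\la(G_n).
\]

\begin{theorem}\label{th1}
There is a constant $C$, depending only on the law of $X_1$, such that almost surely, for all large $n$,
\begin{equation}\label{main1}
|\la_nL_n^*-\log n|\le C\log\log n .
\end{equation}
In particular, every genuinely two-dimensional recurrent walk satisfies
\[
\lim_{n\to\infty}\frac{L_n^*}{G_n\log n}=1\quad\text{a.s.}
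\]
\end{theorem}

We deduce this from a count of the frequent points. Let $\Theta_n(m)=\{x:L_n^x\ge m\}$.

\begin{theorem}\label{th2}
There is a constant $C$, depending only on the law of $X_1$, such that almost surely, for all large $n$ and all integers $m\ge1$,
\begin{equation}\label{main2}
\big\lfloor ne^{-\la_nm}(\log n)^{-C}\big\rfloor\le|\Theta_n(m)|\le ne^{-\la_nm}(\log n)^{C}.
\end{equation}
\end{theorem}

Theorem \ref{th1} follows on taking $m=L_n^*$ and $m=L_n^*+1$, since $\la_n$ is bounded for large $n$. The next statement answers the question of \cite{DPRZ} without symmetry. It also shows that $\log\log n$ cannot be replaced by anything of smaller order in \eqref{main1}.

\begin{corollary}\label{cor}
Suppose that $X_1$ has mean zero and finite covariance matrix $\Gamma$, and that its support generates the group $\Z^2$. Let $\sigma=1/(2\pi\sqrt{\det\Gamma})$. Then almost surely, for $0<\alpha<1$,
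\[
\lim_{n\to\infty}\frac{L_n^*}{(\log n)^2}=\sigma,\qquad
\lim_{n\to\infty}\frac{\log|\{x:L_n^x\ge\alpha\sigma(\log n)^2\}|}{\log n}=1-\alpha .
\]
If also $\E|X_1|^2\log(1+|X_1|)<\infty$, then
\begin{equation}\label{cor2}
L_n^*=\sigma(\log n)^2+O(\log n\log\log n)\quad\text{a.s.},
\end{equation}
while for every $\epsilon>0$
\begin{equation}\label{cor3}
\P\big(L_n^*\ge\sigma(\log n)^2-(1-\epsilon)\sigma\log n\log\log n\big)\to0 .
\end{equation}
\end{corollary}

The value $\sigma=1/\pi$ corresponds to $\Gamma=\frac12\mathrm{Id}$, the covariance of simple random walk; for $\Gamma=\mathrm{Id}$ it is $1/(2\pi)$. To our knowledge \eqref{cor2} is new even for simple random walk. When the variance is infinite other growth rates appear. For instance, a symmetric walk with $p_1(x)\sim c\|x\|_2^{-4}$ has $G_n$ of order $\log\log n$, so $L_n^*$ is of order $\log n\log\log n$. Normalization by $G_n$ is familiar from the study of the local time at a fixed site; see \cite{MR}.

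The outline of our proof is the usual one. We apply the second moment method to points whose local time profile stays below a barrier, as in \cite{Br,DPRZ}. As in \cite{J1}, the barrier constrains averages of local times, and we are content with a small probability of success, which is then amplified using independent blocks of time. Three steps are different here. The Green's function of an arbitrary walk is controlled by a monotonicity argument along rays in Fourier space. Two-point probabilities are bounded by an exponential martingale of the kind used in \cite{DV}, which does not need reversibility. Finally, the probability of staying below the barrier is bounded by the Harris--FKG inequality for a Poisson process of excursions.

Section \ref{s2} contains the estimates on the characteristic function, and Section \ref{s3} turns them into estimates on Green's functions. The upper bound in Theorem \ref{th2} is proved in Section \ref{s4}. Section \ref{s5} reduces the lower bound to two moment estimates, which occupy Sections \ref{s6} and \ref{s7}. Corollary \ref{cor} is proved in the appendix.

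Two-dimensionality cannot be dropped: for simple random walk on a line, both $L_n^*$ and $G_n$ are of order $\sqrt n$. We do not determine the coefficient of $\log\log n$ in \eqref{main1}. For simple random walk it is predicted by a conjecture in \cite{J3}; see \cite{R2} for a tightness theorem for Brownian motion. For simple random walk and fixed $\alpha<1$, the number of frequent points is known much more precisely \cite{J2}.

\section{Random walk preliminaries}\label{s2}

The group generated by the support of $X_1$ is isomorphic to $\Z^2$, so we may assume that it equals $\Z^2$. We write $|\cdot|$ for the sup norm. Constants $c,C$, and those implied by $O(\cdot)$, depend only on the law of $X_1$ and on exponents declared to be fixed. Throughout, $n$ is large and
\[
T=\log n,\qquad W=\lceil10\log_2T\rceil .
\]
Thus $2^W\ge T^{10}$ and $W=O(\log T)$.

Let $\psi(\theta)=1-\E e^{i\theta\cdot X_1}$. By \cite[P7.5]{Sp},
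\begin{equation}\label{low}
\re\psi(\theta)\ge c|\theta|^2,\qquad\theta\in[-\pi,\pi]^2 .
\end{equation}
We have $\psi(\theta)+\psi(\eta)-\psi(\theta+\eta)=\E(1-e^{i\theta\cdot X_1})(1-e^{i\eta\cdot X_1})$. So by Cauchy--Schwarz
\begin{equation}\label{sub}
|\psi(\theta+\eta)-\psi(\theta)|\le|\psi(\eta)|+2|\psi(\theta)|^{1/2}|\psi(\eta)|^{1/2}.
\end{equation}
In particular $|\psi|^{1/2}$ is subadditive.

Integrals in $\theta$ are taken with respect to $d\theta/(2\pi)^2$. For $j\ge0$ let $Q_j=\{\pi2^{-j-1}<|\theta|\le\pi2^{-j}\}$ and
\[
\rho_j=\int_{Q_j}\re\frac1\psi,\qquad\omega_j=\int_{Q_j}\frac1{|\psi|},\qquad s_j=\int_{Q_j}\frac1{\re\psi},\qquad g_j=\sum_{i<j}\rho_i .
\]
Then $0<\rho_j\le\omega_j\le s_j\le C$. Also $\rho_j=\int_{Q_j}1/\psi$, because $\psi(-\theta)=\overline{\psi(\theta)}$.

Let $I$ be the largest integer $j\le2T$ with $\omega_j\ge T^{-2}$. Scales beyond $I$ will be negligible. The first lemma says that up to scale $I$ the walk is diffusive, apart from powers of $T$.

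\begin{lemma}\label{diff}
For all $\theta\in\R^2$ we have $|\psi(\theta)|\le2^W(|\theta|^2+4^{-I})$.
\end{lemma}

\begin{proof}
Let $r=\pi2^{-I}$ and $F=\{\theta\in Q_I:|\psi(\theta)|\le2T^24^{-I}\}$. The set $Q_I\setminus F$ contributes at most $T^{-2}/2$ to $\omega_I$, and $1/|\psi|\le C4^I$ on $Q_I$. Hence $F$ has area at least $\delta r^2$, where $\delta=cT^{-2}$.

For $x\ne0$ and $0<\epsilon<1$, the set of $|\theta|\le r$ with $\operatorname{dist}(\theta\cdot x,2\pi\Z)\le\epsilon(1\wedge r|x|)$ has area at most $C\epsilon r^2$. To see this, integrate first in the coordinate in which $x$ is largest. Taking $\epsilon=c\delta$, we get $1-\cos(\theta\cdot x)\ge c\delta^2(1\wedge r|x|)^2$ on at least half of $F$. Averaging $\re\psi$ over $F$ now gives
\[
\E(1\wedge r|X_1|)^2\le CT^64^{-I}.
\]
With $v=\E(X_1;r|X_1|\le1)$, Taylor's formula then yields
\[
|\psi(\theta)+i\theta\cdot v|\le CT^64^{-I},\qquad|\theta|\le r .
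\]
Since $F$ has area at least $\delta r^2$, it contains a point with $|\theta\cdot v|\ge c\delta r|v|$. Therefore $r|v|\le CT^84^{-I}$, and so $|\psi(\theta)|\le CT^84^{-I}$ for all $|\theta|\le r$. For $|\theta|>r$ use $|\psi(\theta)|\le k^2|\psi(\theta/k)|$ with $k=\lceil|\theta|/r\rceil$.
\end{proof}

Put $\bar s_j=s_j$ for $0\le j\le I$, $\bar s_j=0$ for $j>I$, and $\bar s_j=s_0$ for $j<0$. Then
\begin{equation}\label{slope}
\rho_j\le\omega_j\le\bar s_j+T^{-2},\qquad0\le j\le2T .
\end{equation}
The next lemma shows that $g_j$ is almost concave in $j$.

\begin{lemma}\label{conc}
The sequence $\bar s_j$ is nonincreasing, and there is $E=O(\log T)$ such that
\begin{equation}\label{conc1}
g_j-g_i\ge\bar s_j\,(j-i-E),\qquad0\le i\le j .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in Q_0$. Define real $A_k,B_k$ by $A_k+\sqrt{-1}\,B_k=4^k\psi(2^{-k}\theta)$, and let $t_k=B_k^2/A_k^2$. By scaling,
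\[
s_k=\int_{Q_0}\frac1{A_k},\qquad\rho_k=\int_{Q_0}\frac1{A_k(1+t_k)} .
\]
With $\phi=2^{-k-1}\theta\cdot X_1$, the double angle formulas give
\[
A_{k+1}-A_k=2\cdot4^k\,\E(1-\cos\phi)^2,\qquad
B_k-\tfrac12B_{k+1}=2\cdot4^k\,\E[\sin\phi\,(1-\cos\phi)] .
\]
So $A_k$ is nondecreasing, which proves the first claim. By Cauchy--Schwarz and $\sin^2\phi\le2(1-\cos\phi)$,
\[
(B_k-\tfrac12B_{k+1})^2\le A_{k+1}(A_{k+1}-A_k).
\]
Hence $B_k^2\le\frac12B_{k+1}^2+2A_{k+1}(A_{k+1}-A_k)$. Writing $\delta_k=\log(A_{k+1}/A_k)$, we obtain
\[
1+t_k\le e^{2\delta_k}(1+\tfrac12t_{k+1}+2\delta_k)\le e^{4\delta_k}(1+\tfrac12t_{k+1}).
\]
Take logarithms and use $\log(1+t/2)\le\log(1+t)-t/(2+2t)$. The resulting inequalities telescope, and give
\[
\sum_{k=0}^I\frac{t_k}{1+t_k}\le1+8\log\frac{A_I}{A_0}+2\log(1+t_I).
\]
By \eqref{low} and Lemma \ref{diff}, the right side is at most some $E=O(\log T)$ that does not depend on $\theta$. Thus for $i\le j\le I$
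\[
\sum_{k=i}^{j-1}\frac1{A_k(1+t_k)}\ge\frac1{A_j}\sum_{k=i}^{j-1}\frac1{1+t_k}\ge\frac{j-i-E}{A_j}.
\]
Integrating over $Q_0$ gives \eqref{conc1}. For $j>I$ there is nothing to prove.
\end{proof}

\section{Green's function estimates}\label{s3}

For $0<\beta\le1$, kill the walk at an independent time $\zeta$ with $\P(\zeta\ge k)=(1+\beta)^{-k}$. The Green's function of the path $X_0,\dots,X_\zeta$ is
\begin{equation}\label{four}
u_\beta(x)=\sum_{k\ge0}(1+\beta)^{-k}p_k(x)=(1+\beta)\int_{[-\pi,\pi]^2}\frac{e^{-ix\cdot\theta}}{\beta+\psi(\theta)} .
\end{equation}
Write $U(\beta)=u_\beta(0)$, and note that $u_\beta(x)\le U(\beta)$. Since returns are possible, $G_n\ge1+c$ for large $n$ and $U(\beta)\ge1+c$ for small $\beta$.

\begin{lemma}\label{green}
Let $J$ be an integer with $W\le J\le T$, and let $\beta=4^{-J}$. Then
\begin{equation}\label{gr1}
U(\beta)=g_J+O(W\bar s_{J-W}+1/T).
\end{equation}
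Suppose also that $J\le I+2W$, and for $x\ne0$ let $j(x)=J\wedge\lfloor\log_2|x|\rfloor$. Then
\begin{equation}\label{gr2}
U(\beta)-u_\beta(x)=g_{j(x)}+O(W\bar s_{j(x)-4W}+1/T).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\beta+\psi|\ge\beta\vee|\psi|$. Hence $\int|\beta+\psi|^{-1}\le CT$, and we may ignore the factor $1+\beta$ in \eqref{four}. By \eqref{low},
\begin{equation}\label{repl}
\sum_{i<J-W}\int_{Q_i}\Big|\frac1{\beta+\psi}-\frac1\psi\Big|\le C\sum_{i<J-W}\beta4^i\le C4^{-W}.
\end{equation}
The $Q_i$ with $i\ge J+W$ contribute at most $4^{-W}$ to $\int|\beta+\psi|^{-1}$. By \eqref{slope}, those with $J-W\le i<J+W$ contribute $O(W\bar s_{J-W}+1/T)$, and $g_J-g_{J-W}$ obeys the same bound. This proves \eqref{gr1}.

For \eqref{gr2}, let $j=j(x)$ and split $\int(1-e^{-ix\cdot\theta})/(\beta+\psi)$ in a similar way. The $Q_i$ with $i\ge j+W$ contribute $O(2^{-W})$. This was just seen if $j=J$, and if $j<J$ it follows from $|1-e^{-ix\cdot\theta}|\le C2^{j-i}$ on $Q_i$. The $Q_i$ with $j-4W\le i<j+W$ contribute $O(W\bar s_{j-4W}+1/T)$, and their contribution to $g_j$ obeys the same bound. In view of \eqref{repl}, it remains to show that if $j>4W$, then
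\[
\int e^{-ix\cdot\theta}F(\theta)=O(1/T),\qquad\text{where }F(\theta)=\frac{1_{\{|\theta|>R\}}}{\beta+\psi(\theta)},\quad R=\pi2^{4W-j}.
\]

Regard $F$ as a function on the torus, and let $\eta=\pi x/(x\cdot x)$. Since $x\cdot\eta=\pi$, the integral is bounded by $\int|F(\theta)-F(\theta+\eta)|$. We have $|\eta|\le\pi2^{-j}=2^{-4W}R$. Since $j\le I+2W$, Lemma \ref{diff} gives $|\psi(\eta)|\le C2^{5W}4^{-j}\le C2^{-3W}R^2$.

The set where exactly one of the two indicators is nonzero has area $O(R|\eta|)$, and $|F|\le CR^{-2}$. So this set contributes $O(2^{-4W})$. Where both are nonzero, \eqref{low} and \eqref{sub} give
\[
|F(\theta)-F(\theta+\eta)|\le C|\psi(\eta)|\,|\theta|^{-4}+C|\psi(\eta)|^{1/2}|\theta|^{-3}.
\]
The integral of this over $|\theta|>R$ is $O(2^{-3W/2})$.
\end{proof}

Let $J_n=\lfloor\log_4(n/T^2)\rfloor$.

\begin{lemma}\label{slow}
Fix $A>0$. Uniformly for $nT^{-A}\le t\le nT^A$, the quantities $U(1/t)$, $G_{\lfloor t\rfloor}$ and $g_{J_n}$ are all equal to $G_n(1+O(W/T))$. In particular $G_n\le CT$.
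\end{lemma}

\begin{proof}
For $T/3\le j\le T$, \eqref{conc1} with $i=0$ gives
\begin{equation}\label{topslope}
\bar s_{j}\le\bar s_{j-W}\le Cg_j/T .
\end{equation}
As $g_j\ge g_1>0$, it follows from \eqref{slope} and \eqref{gr1} that $g_{j+1}\le g_j(1+C/T)$ and $U(4^{-j})=g_j(1+O(W/T))$. Hence $U(4^{-j})=g_{J_n}(1+O(W/T))$ whenever $j=J_n+O(\log T)$. By monotonicity the same holds for $U(1/t)$. Finally, the series in \eqref{four} shows that
\[
U(T^2/t)-1/T\le G_{\lfloor t\rfloor}\le e^{1/T}U(1/(tT)).
\]
Applying the estimate for $U$ with $A+2$ in place of $A$ finishes the proof.
\end{proof}

By Lemma \ref{slow}, $\sup_jg_j=\sup_nG_n>1$. So $g_{i_0}\ge1$ for some $i_0$ that depends only on the walk. Take $i=i_0$ in \eqref{conc1} and replace $E$ by $E+i_0$. This gives
\begin{equation}\label{conc2}
g_j-1\ge\bar s_j(j-E),\qquad j\ge E .
\end{equation}

For the lower bound we kill the walk soon after the last scale that matters. Set
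\begin{equation}\label{choice}
J=(I+2W)\wedge J_n,\qquad\beta=4^{-J},\qquad u=u_\beta,\qquad G=u(0).
\end{equation}

\begin{lemma}\label{block}
With these choices,
\begin{gather}
G=G_n(1+O(W/T)),\qquad G=g_J+O(GW/T),\qquad\bar s_{J-W}\le CG/T,\label{bl1}\\
\sum_{|x|\le2^J}u(x)\ge4^JT^{-C}.\label{bl2}
\end{gather}
\end{lemma}

\begin{proof}
If $J=J_n$, then \eqref{bl1} follows from Lemma \ref{slow} and \eqref{topslope}. Otherwise $\bar s_{J-W}=0$. In that case \eqref{gr1} and \eqref{slope} give $G=g_J+O(1/T)=g_{J_n}+O(1/T)$, and \eqref{bl1} follows again.

By Lemma \ref{diff}, $|1-\E e^{i\theta\cdot X_k}|\le k|\psi(\theta)|\le Ck2^{5W}4^{-J}$ for $|\theta|\le2^{1-J}$. The truncation inequality for characteristic functions, applied to each coordinate, gives $\P(|X_k|>2^J)\le1/2$ for $0\le k\le c2^{-5W}4^J$. For these $k$ we also have $(1+\beta)^{-k}\ge1/2$. Summing over them proves \eqref{bl2}.
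\end{proof}

\section{Local time estimates and upper bounds}\label{s4}

We will use the following elementary facts:
\begin{equation}\label{lam}
\frac1t\le\la(t)\le\frac1{t-1};\qquad\la(t)\ge\la(t(1+\delta))\ge\la(t)(1-C\delta)\quad(t\ge1+c,\ \delta\ge0).
\end{equation}
Consequently, if $G'=G_n(1+O(W/T))$ and $\la_nm\le2T$, then
\begin{equation}\label{swap}
\la(G')m=\la_nm+O(\log T).
\end{equation}

Let $L^x=L^x_\zeta$ be the total local time of the killed walk. Started at $z$, this walk hits $x$ with probability $u_\beta(x-z)/U(\beta)$. It returns to its starting point with probability $1-1/U(\beta)=e^{-\la(U(\beta))}$. Thus
\begin{equation}\label{one}
\P(L^x\ge m)=\frac{u_\beta(x)}{U(\beta)}\,e^{-\la(U(\beta))(m-1)}.
\end{equation}
Give the times $0,\dots,\zeta$ independent mean one exponential weights, and let $\ell^x$ be the total weight of the visits to $x$. Then $\ell^x$ is the local time of a continuous time chain with Green's function $u_\beta$. For finitely supported $f$, Kac's moment formula \cite{FP} states that
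\begin{equation}\label{kac}
\E^z\Big(\sum_wf(w)\ell^w\Big)^p=p!\sum_{w_1,\dots,w_p}\prod_{i=1}^pu_\beta(w_i-w_{i-1})f(w_i),\qquad w_0=z .
\end{equation}

\begin{lemma}\label{mart}
Let $f$ be finitely supported, let $\kappa>0$, and put $h(z)=\kappa+\sum_wu_\beta(w-z)f(w)$. If $h>0$ on the support of $f$, then $h>f$ everywhere and
\[
\E\exp\Big(\sum_{f(w)>0}\la\Big(\frac{h(w)}{f(w)}\Big)L^w+\sum_{f(w)<0}\frac{f(w)}{h(w)}\,\ell^w\Big)\le\frac{h(0)}\kappa .
\]
\end{lemma}

\begin{proof}
Send the walk to a cemetery at time $\zeta+1$, and set $h=\kappa$ and $f=0$ there. If $P$ is the transition operator of this chain, then $Ph=h-f$. So $h$ is bounded and harmonic off the support of $f$. By optional stopping it is positive everywhere, and hence so is $h-f=Ph$. The process $h(X_k)\prod_{j<k}h(X_j)/Ph(X_j)$ is a positive martingale, so Fatou's lemma gives
\[
\kappa\,\E\prod_w\big(1-f(w)/h(w)\big)^{-L^w}\le h(0).
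\]
Integrating out the weights shows that this is the stated inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th2}]
Take $\beta=1/n$. Then $\P(\zeta\ge n)\ge1/e$ and $\sum_xu_\beta(x)=n+1$. So by \eqref{one},
\begin{equation}\label{first}
\E|\Theta_n(m)|\le\frac{e(n+1)}{U(1/n)}\,e^{-\la(U(1/n))(m-1)}.
\end{equation}
By Lemma \ref{slow} and \eqref{swap}, this is at most $ne^{-\la_nm}T^C$ when $\la_nm\le2T$. There are $O(T^2)$ such $m$. By Markov's inequality, with probability $1-O(T^{-2})$ we have $|\Theta_n(m)|\le ne^{-\la_nm}T^{C+4}$ for all of them. By Borel--Cantelli this holds eventually along $n=2^k$.

Since $\Theta_n(m)$ increases with $n$, Lemma \ref{slow} and \eqref{swap} extend the bound, with a larger exponent, to all large $n$ and all $m\le3T/(2\la_n)$. For the largest such $m$ the bound is less than $1$. Hence $\Theta_n(m)$ is empty from that value of $m$ on.
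\end{proof}

In particular, almost surely $L_n^*\le CT^2$ for all large $n$.

\section{Lower bounds for probabilities}\label{s5}

From now on the killed walk is the one specified in \eqref{choice}. Let $\la_*=\la(G)$ and $q=1-1/G$, so that $q\ge q_0$ for a constant $q_0>0$. Fix $m\ge1$ with $\la_*m\le2T$, and put
\[
a=\la_*m+B\log T,\qquad b=\frac a{G-1},\qquad V_j=b(G-g_j),\qquad\tau_j=b\bar s_j .
\]
The constant $B\ge1$ will be chosen in Section \ref{s6}. Until then we use only that $a\le3T$, so no constant introduced before that point depends on $B$. Note that $a\le bG\le CT$. By \eqref{gr2} and \eqref{bl1},
\begin{equation}\label{bu}
bu(z)=V_{j(z)}+O\big((1+\tau_{j(z)-4W})\log T\big)\quad(z\ne0),\qquad V_J=O(\log T),
\end{equation}
and $\tau_{J-W}\le C$.

Fix a constant $\Lambda\ge4/q_0^2$ such that $\tau_{J-W}\le\Lambda$. Let
\[
j_0=\min\{j\ge0:\tau_j\le\Lambda\},\qquad j_*=j_0+5W .
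\]
By \eqref{slope},
\begin{equation}\label{step}
0\le V_j-V_{j+1}\le\Lambda+1,\qquad j_0\le j<J .
\end{equation}
We impose a barrier only at scales beyond $j_*$. At smaller scales it will not be needed.

Let $\De=C_0\log T$, where $C_0\ge1$ is a large constant; in particular $\De>V_J$. If $j_*\le J$ and $V_{j_*}\ge\De$, let $K=\lfloor V_{j_*}/\De\rfloor$. Otherwise let $K=0$. For $1\le k\le K$, let $j_k$ be the largest $j\le J$ with $V_j\ge k\De$. Then $j_*\le j_k<J$. By \eqref{step}, $V_{j_k}=k\De+O(1)$ and $j_{k+1}\le j_k-2$. Let $\nu_k$ be the uniform probability measure on
\[
D_k=\Z^2\cap[2^{j_k+2},2^{j_k+3})^2 .
\]
Finally, put $\ga(z)=bu(z)/\De$ and $H=\ga(0)$. Then $K\le H\le CT$.

\begin{lemma}\label{tree}
If $C_0$ is large enough, then for $1\le k,l\le K$,
\begin{gather}
|\ga(z)-k|\le\tfrac14\quad\text{if }2^{j_k+1}\le|z|\le2^{j_k+4},\label{tr1}\\
\Big|\sum_{w'}\nu_k(w')\ga(\pm(w'-w))-k\wedge l\Big|\le\tfrac12\quad\text{if }w\in D_l.\label{tr2}
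\end{gather}
\end{lemma}

\begin{proof}
Suppose that $2^{j_k-W}\le|z|\le2^{j_k+4}$. Then $j(z)-4W\ge j_0$. So \eqref{bu} and \eqref{step} give $bu(z)=k\De+O(\log T)$, with an implied constant that does not depend on $C_0$. This proves \eqref{tr1}.

If $k\ne l$, then \eqref{tr1} applies to $\pm(w'-w)$ with index $k\wedge l$, which gives \eqref{tr2}. If $k=l$, the $w'$ with $|w'-w|<2^{j_k-W}$ have $\nu_k$-measure $O(4^{-W})$. They are negligible because $bu\le CT$. The estimate of the first paragraph covers the other $w'$.
\end{proof}

Define the normalized averages
\[
Y_k^x=\frac b{k\De}\sum_w\nu_k(w)\,\ell^{x+w}.
\]
We call $x$ \textbf{successful} if
\[
|x|\le2^J,\qquad L^x\ge m,\qquad Y_k^x\le(k+C_1)\De\quad\text{for all }1\le k\le K .
\]
Let $Z$ be the number of successful points, and let $\mu_0=4^Je^{-\la_*m}$. The following lemma is proved in Sections \ref{s6} and \ref{s7}.

\begin{lemma}\label{mom}
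The constants $B$ and $C_1$ can be chosen so that, uniformly in $m$,
\begin{align}
\E Z&\ge T^{-C}\mu_0,\label{m1}\\
\E Z^2&\le T^C\mu_0(1+\mu_0).\label{m2}
\end{align}
\end{lemma}

\begin{proposition}\label{prop}
There is a constant $C_*$ with the following property. For every large $n$ there is an integer $1\le N\le n$ such that, whenever $\la_nm\le3T/2$,
\[
\P\big(|\Theta_N(m)|\ge T^{-C_*}\mu\big)\ge T^{-C_*}(1\wedge\mu),\qquad\text{where }\mu=Ne^{-\la_nm}.
\]
\end{proposition}

\begin{proof}
Take $N=\lfloor4^JT^2\rfloor\le n$. By \eqref{bl1} and \eqref{swap}, we have $\la_*m\le2T$ and $\mu/\mu_0=T^{O(1)}$. The Paley--Zygmund inequality and Lemma \ref{mom} give
\[
\P(Z\ge\tfrac12\E Z)\ge\frac{(\E Z)^2}{4\E Z^2}\ge T^{-C}(1\wedge\mu_0).
\]
On $\{\zeta\le N\}$ we have $Z\le|\Theta_N(m)|$. The probability $\P(\zeta>N)\le e^{-T^2/2}$ is negligible, because $\mu_0\ge e^{-2T}$.
\end{proof}

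\begin{proof}[Proof of the lower bound in Theorem \ref{th2}]
Let $A=C_*+3$ and $n'=\lfloor nT^{-A}\rfloor$. Apply Proposition \ref{prop} with $n'$ in place of $n$, and let $N\le n'$ and $\mu=Ne^{-\la_{n'}m}$ be as given there. By Lemma \ref{slow} and \eqref{swap}, $\la_{n'}m=\la_nm+O(\log T)$ for $\la_nm\le T$. So there is a constant $A'$ such that
\begin{equation}\label{range}
\la_nm\le T-A'\log T
\end{equation}
implies $ne^{-\la_{n'}m}\ge T^A$. Let $m$ satisfy \eqref{range}, and let $M=\lfloor n/N\rfloor$. Then both $M$ and $M\mu$ are at least $T^A/2$.

Consider the time blocks $[iN,(i+1)N]$, $0\le i<M$. Call a block good if at least $T^{-C_*}\mu$ sites are each visited at least $m$ times during it. The blocks are good independently, each with probability at least $p=T^{-C_*}(1\wedge\mu)$, and $Mp\ge T^3/2$. By Chernoff's bound, at least $Mp/2$ blocks are good, except on an event of probability at most $e^{-T^3/16}$. This remains summable in $n$ after a union bound over the $O(T^2)$ values of $m$.

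A good block supplies at least $1\vee T^{-C_*}\mu$ points of $\Theta_n(m)$, and no point is supplied by more than $2L_n^*$ blocks. So almost surely, for all large $n$ and all $m$ satisfying \eqref{range},
\[
2L_n^*\,|\Theta_n(m)|\ge\tfrac12Mp\,(1\vee T^{-C_*}\mu)\ge\tfrac12T^{-2C_*}M\mu\ge ne^{-\la_nm}T^{-C}.
\]
Since $L_n^*\le CT^2$, this is the lower bound in \eqref{main2}. If \eqref{range} fails, the left side of \eqref{main2} is zero once $C\ge A'$.
\end{proof}

\section{First moment estimates}\label{s6}

Let $\mathbb Q$ be the law of the killed walk, with its weights, run from $0$ until its first return to $0$ and conditioned to make that return. For such an excursion define $Y_k$ by the same formula as $Y_k^0$. Take a Poisson process of excursions with intensity $aG\,\mathbb Q$, and let $S_k$ be the sum of $Y_k$ over its points.

\begin{lemma}\label{ballot}
There is a constant $C_2$, not depending on $B$, such that
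\[
\P\big(S_k\le(k+2)\De\text{ for all }1\le k\le K\big)\ge T^{-C_2}.
\]
\end{lemma}

\begin{proof}
We may assume that $K\ge1$. We first compute moments, and then split the indices into $O(\log T)$ groups, on each of which the barrier holds with probability bounded below.

\smallskip\noindent\textbf{Step 1.}
Let $w,w'\ne0$. The killed walk started at $0$ makes on average $u(w)/G$ visits to $w$ before returning to $0$. Started at $w$, it hits $0$ with probability $u(-w)/G$. Its Green's function before hitting $0$ is $u(w'-w)-u(-w)u(w')/G$. This equals $(\De/b)\ga^0(w,w')$, where
\[
\ga^0(w,w')=\ga(w'-w)-\ga(-w)\ga(w')/H\ge0 .
\]
Let $\chi_k=\nu_k/k$. Take either $(S,\chi)=(S_k,\chi_k)$ or $(S,\chi)=(S_k-S_l,\chi_k-\chi_l)$. The $p$th cumulant of $S$ is $aG$ times the $p$th moment under $\mathbb Q$ of $(b/\De)\sum_w\chi(w)\ell^w$. Apply Kac's formula to the walk stopped at $0$, and note that $aG/(qG^2)=b$. The cumulant is found to be
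\begin{equation}\label{cum}
p!\,\De\sum_{w_1,\dots,w_p}\ga(w_1)\chi(w_1)\ga^0(w_1,w_2)\chi(w_2)\cdots\ga^0(w_{p-1},w_p)\chi(w_p)\ga(-w_p).
\end{equation}
For $p=1$, \eqref{tr1} gives $\E S_k\le(k+\frac14)^2\De/k\le(k+1)\De$.

Define
\[
R(w)=\sum_{w'}\ga^0(w,w')\chi(w')\ga(-w'),\qquad R^*(w)=\sum_{w'}\ga(w')\chi(w')\ga^0(w',w).
\]
By Lemma \ref{tree} and $K\le H$, for $w\in D_i$ we have
\[
\sum_{w'}\ga^0(w,w')\nu_k(w')=k\wedge i-ki/H+O(1)=O(k),
\]
and likewise with $\ga^0(w',w)$. The terms are nonnegative, and $\ga(\pm w')/k=1+O(1/k)$ on $D_k$. So when $\chi=\chi_k$, both $R$ and $R^*$ equal $k\wedge i-ki/H+O(1)$ on $D_i$. It follows that when $\chi=\chi_k-\chi_l$, both are $O(|k-l|)$ on $D_k\cup D_l$.

In either case the sums $\sum_w|\chi(w)|$, $\sum_w\ga(w)|\chi(w)|$ and $\sum_{w'}\ga^0(w,w')|\chi(w')|$, for $w$ in the support of $\chi$, are bounded by a constant. By \eqref{cum}, the second and fourth cumulants of $S$ are
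\[
2\De\sum_w\ga(w)\chi(w)R(w)\qquad\text{and}\qquad24\De\sum_{w,w'}R^*(w)\chi(w)\ga^0(w,w')\chi(w')R(w').
\]
Put $\xi_k=(S_k-\E S_k)/\sqrt\De$ and $d_k=k\wedge(H-k)$, so that $d_k/2\le k-k^2/H\le d_k$. We conclude that
\begin{equation}\label{xi}
\E\xi_k^2\ge d_k-C,\qquad\E\xi_k^4\le C(1+d_k)^2,\qquad\E(\xi_k-\xi_l)^4\le C(k-l)^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Suppose that $d_k\ge d_*$, a large constant. By \eqref{xi} and H\"older's inequality, $\E\xi_k^-=\frac12\E|\xi_k|\ge c\sqrt{d_k}$. By Paley--Zygmund there is then a constant $c_1>0$ with
\[
\P(\xi_k\le-c_1\sqrt{d_k})\ge c_1 .
\]
Dyadic chaining and \eqref{xi} give, for $k+r\le K$,
\[
\Big\|\max_{k\le l\le k+r}|\xi_l-\xi_k|\Big\|_4\le C\sum_{1\le2^i\le r}\big(r2^{-i}\cdot4^i\big)^{1/4}\le C\sqrt r .
\]
So there is a constant $\delta\in(0,1)$ such that, if $r\le\delta d_k$, this maximum exceeds $c_1\sqrt{d_k}$ with probability at most $c_1/2$. Therefore
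\begin{equation}\label{group}
\P\big(S_l\le(l+2)\De\text{ for all }l\le K\text{ with }k\le l\le k+\delta d_k\big)\ge c_1/2 .
\end{equation}
The indices with $d_k\ge d_*$ are covered by $O(\log T)$ such groups. Indeed, from one group to the next, $k$ grows by a factor at least $1+\delta$ while $k\le H/2$, and afterwards $H-k$ is multiplied by at most $1-\delta$. There are $O(1)$ indices with $d_k<d_*$. For each of them Chebyshev's inequality gives $\P(S_k\le(k+2)\De)\ge1-C/\De\ge1/2$.

All these events are decreasing in the Poisson process, since $Y_k\ge0$. The Harris--FKG inequality \cite[Theorem 20.4]{LP} states that decreasing events of a Poisson process are positively correlated. Hence the probability of their intersection is at least the product of their probabilities, which is at least $T^{-C_2}$.
\end{proof}

\begin{proof}[Proof of \eqref{m1}]
Choose $B=C_2+1$. Realize the Poisson process as the first $\mathcal N$ terms of an i.i.d.\ sequence with law $\mathbb Q$, where $\mathcal N$ is Poisson with mean $aG$. Since $1-e^{-\la_*}=1/G$,
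\[
\P(\mathcal N\le m)\le e^{\la_*m}\,\E e^{-\la_*\mathcal N}=e^{\la_*m-a}=T^{-B}.
\]
So by Lemma \ref{ballot}, with probability at least $T^{-C_2}/2$, the sum of $Y_k$ over the first $m-1$ excursions is at most $(k+2)\De$ for every $k$.

We must also control the path before and after these excursions. By \eqref{tr2}, $\E^zY_k^x\le3/2$ for $z\in x+D_k$. By the strong Markov property this holds for all $z$. Then \eqref{kac} gives $\E^z(Y_k^x)^p\le p!(3/2)^p$, and so $\E^ze^{Y_k^x/3}\le2$; this is Khas'minskii's argument. Thus for every $z$,
\[
\P^z\Big(\max_kY_k^x>\tfrac12(C_1-2)\De\Big)\le\epsilon:=2Ke^{-(C_1-2)\De/6}.
\]
By \eqref{bl2} and $G\le CT$, we have $\sum_{|x|\le2^J}u(x)/G\ge4^JT^{-C_3}$ for some constant $C_3\ge0$. Choose $C_1$ so large that $\epsilon\le T^{-C_3}/20$.

Now cut the path at its first and $m$th visits to $x$. The strong Markov property gives, for $|x|\le2^J$,
\[
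\P(x\text{ is successful})\ge\Big(\frac{u(x)}G-\epsilon\Big)^+\cdot q^{m-1}\,\frac{T^{-C_2}}2\cdot(1-\epsilon).
\]
There are at most $9\cdot4^J$ such $x$, and $q^{m-1}\ge e^{-\la_*m}$. Summing over $x$ proves \eqref{m1}.
\end{proof}

\section{Second moment estimates}\label{s7}

\begin{proof}[Proof of \eqref{m2}]
Let $x\ne y$ satisfy $|x|,|y|\le2^J$. Put $z=y-x$ and $j=j(z)$, and let $P_{x,y}$ be the probability that both points are successful. We will show that
\begin{equation}\label{two}
P_{x,y}\le T^Ce^{-\la_*m}\,4^{-j}(1+\mu_0).
\end{equation}
This suffices. Indeed, for each $x$ and each $j\le J$ there are $O(4^j)$ choices of $y$, and by \eqref{one} the diagonal terms of $\E Z^2$ sum to $O(\mu_0)$.

Let $C_4$ be a large constant. If $j\le C_4W$, then \eqref{two} follows from \eqref{one}. So assume that $j>C_4W$.

We begin with a bound that does not use the barrier. Let $d=G-\max(u(z),u(-z))\in[0,G]$. Apply Lemma \ref{mart} with $f=1_{\{x\}}+1_{\{y\}}$ and $\kappa=G/T$. Then $h(x),h(y)\le2G-d+\kappa$ and $h(0)/\kappa\le1+2T$. By Markov's inequality, \eqref{lam} and $\la_*m\le2T$,
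\begin{equation}\label{nobar}
P_{x,y}\le CT\exp\big(-2m\la(2G-d)\big).
\end{equation}

\smallskip\noindent\textbf{Case 1: $j<j_*$.}
Let $i=(j-4W)\wedge(j_0-1)$. Then $j-5W\le i\le j-4W$. Since $0\le i<j_0$, we have $\tau_i>\Lambda$. By \eqref{gr2} and \eqref{conc2},
\[
d-1\ge g_i-1-CW\bar s_i-C/T\ge\bar s_i(i-E-CW)-C/T .
\]
If $C_4$ is large enough, this gives
\[
b(d-1)\ge\Lambda(j-CW)>0 .
\]
Next, $2\la(2G-1)\ge\la(G)$, because $(2G-1)^2\ge4G(G-1)$. The derivative of $t\mapsto2\la(2G-t)$ is at least $1/(2G^2)$ on $[1,G]$. Also $m\ge(G-1)\la_*m=(G-1)(a-B\log T)$ by \eqref{lam}. Therefore
\[
2m\la(2G-d)-\la_*m\ge\frac{m(d-1)}{2G^2}\ge\frac{q^2}2\,b(d-1)-B\log T\ge2j-C\log T,
\]
where the last step uses $\Lambda\ge4/q_0^2$. As $e^2>4$, \eqref{nobar} implies \eqref{two}.

\smallskip\noindent\textbf{Case 2: $j\ge j_*$.}
Here \eqref{bu} gives $bu(\pm z)=V_j+O(\log T)$. We claim that
\begin{equation}\label{bar}
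P_{x,y}\le T^C\exp(-2\la_*m+V_j).
\end{equation}

Suppose first that $V_j<\De$. Since $bG\ge a$, we have $2G-d\le G(1+C\De/a)$. By \eqref{lam} and $\la_*m\le a$, it follows that $m\la(2G-d)\ge\la_*m-C\De$. As $V_j\ge V_J\ge-C\log T$, \eqref{bar} follows from \eqref{nobar}.

Now suppose that $V_j\ge\De$, and let $k=\lfloor V_j/\De\rfloor$. Then $1\le k\le K$ and $j\le j_k<J$, so $|z|<2^{j_k+1}$. Hence $x,y\notin x+D_k$, and \eqref{tr1} applies to $\pm w$ and $\pm(w-z)$ for every $w\in D_k$. We use Lemma \ref{mart} with
\[
f=1_{\{x\}}+1_{\{y\}}-\nu_k(\cdot-x),\qquad\kappa=\De/b .
\]
For $w\in D_k$, Lemma \ref{tree} gives
\[
\frac{h(x+w)}\kappa=1+\ga(-w)+\ga(z-w)-\sum_{w'}\nu_k(w')\ga(w'-w)\ge k .
\]
Moreover
\[
\frac{h(x)}\kappa=1+H+\ga(z)-\sum_w\nu_k(w)\ga(w).
\]
This is positive because $H\ge k$. It equals $H+O(1)$ because $\ga(z)=k+O(1)$. The same holds for $h(y)$. Thus $h(x),h(y)\le G(1+C\De/a)$, and as before $m\la(h(x))$ and $m\la(h(y))$ are at least $\la_*m-C\De$. Finally, $h(0)/\kappa\le1+2H\le CT$. Lemma \ref{mart} now gives
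\[
\E\exp\big(\la(h(x))L^x+\la(h(y))L^y-Y_k^x\big)\le CT .
\]
If $x$ and $y$ are both successful, then $L^x,L^y\ge m$ and $Y_k^x\le V_j+C_1\De$. So Markov's inequality proves \eqref{bar}.

It remains to bound $V_j$, and this is where concavity is decisive. We may assume that $C_4W>E$. By \eqref{slope} and \eqref{conc2},
\[
g_J-g_j\le\bar s_j(J-j)+\frac1T\le(g_j-1)\frac{J-j}{j-E}+\frac1T .
\]
With $t=(j-E)/(J-E)\in(0,1]$, this reads $g_j-1\ge t(g_J-1-1/T)$. Since $V_j=a-b(g_j-1)$ and $V_J=O(\log T)$, we get
\[
V_j\le(1-t)a+C\log T .
\]
Also $j\le E+tJ$ and $a=\la_*m+B\log T$. Hence
\[
4^je^{V_j-\la_*m}\le T^C\big(4^Je^{-a}\big)^t\le T^C(1+\mu_0).
\]
Together with \eqref{bar}, this proves \eqref{two}.
\end{proof}

This completes the proof of Lemma \ref{mom}, and so of Theorems \ref{th1} and \ref{th2}.

\section{Appendix}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\psi_0(\theta)=\frac12\theta\cdot\Gamma\theta$. Since $X_1$ has mean zero,
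\begin{equation}\label{taylor}
|\psi(\theta)-\psi_0(\theta)|\le C\,\E\big(|\theta|^2|X_1|^2\wedge|\theta|^3|X_1|^3\big),
\end{equation}
and this is $o(|\theta|^2)$ as $\theta\to0$. A linear change of variables shows that $\int(\beta+\psi_0)^{-1}=\sigma\log(1/\beta)+O(1)$, the integral being over $[-\pi,\pi]^2$. By \eqref{low},
\[
\int\Big|\frac1{\beta+\psi}-\frac1{\beta+\psi_0}\Big|\le C\int\frac{|\psi-\psi_0|}{(\beta+|\theta|^2)^2}=o(\log(1/\beta)).
\]
So $G_n\sim\sigma T$ by Lemma \ref{slow}. The first two assertions now follow from Theorems \ref{th1} and \ref{th2}.

By \eqref{taylor} and Fubini's theorem,
\[
\int|\psi-\psi_0|\,|\theta|^{-4}\le C\,\E\big[|X_1|^2(1+\log(1+|X_1|))\big].
\]
Under the logarithmic moment condition we therefore have $U(1/n)=\sigma T+O(1)$. Lemma \ref{slow} and \eqref{lam} then give $1/\la_n=\sigma T+O(\log T)$, and \eqref{cor2} follows from \eqref{main1}.

For \eqref{cor3}, take $m=\lceil\sigma T(T-(1-\epsilon)\log T)\rceil$ in \eqref{first}. Then
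\[
\la(U(1/n))(m-1)\ge T-(1-\epsilon)\log T-C,
\]
and so $\P(L_n^*\ge m)\le\E|\Theta_n(m)|\le CT^{-\epsilon}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.~F. Bass and J. Rosen, \emph{Frequent points for random walks in two dimensions}, Electron. J. Probab. \textbf{12} (2007), 1--46.

\bibitem{Br} M. Bramson, \emph{Maximal displacement of branching Brownian motion}, Comm. Pure Appl. Math. \textbf{31} (1978), 531--581.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, \emph{Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk}, Acta Math. \textbf{186} (2001), 239--270.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. \textbf{28} (1975), 1--47.

\bibitem{ET} P. Erd\H{o}s and S.~J. Taylor, \emph{Some problems concerning the structure of random walk paths}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 137--162.

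\bibitem{FP} P.~J. Fitzsimmons and J. Pitman, \emph{Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process}, Stochastic Process. Appl. \textbf{79} (1999), 117--134.

\bibitem{HLOZ} C. Hao, X. Li, I. Okada and Y. Zheng, \emph{Favorite sites for simple random walk in two and more dimensions}, arXiv:2409.00995.

\bibitem{J1} A. Jego, \emph{Thick points of random walk and the Gaussian free field}, Electron. J. Probab. \textbf{25} (2020); arXiv:1809.04369.

\bibitem{J2} A. Jego, \emph{Characterisation of planar Brownian multiplicative chaos}, arXiv:1909.05067.

\bibitem{J3} A. Jego, \emph{Critical Brownian multiplicative chaos}, arXiv:2005.14610.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MR} M.~B. Marcus and J. Rosen, \emph{Laws of the iterated logarithm for the local times of recurrent random walks on $Z^2$ and of L\'evy processes and random walks in the domain of attraction of Cauchy random variables}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{30} (1994), 467--499.

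\bibitem{R1} J. Rosen, \emph{A random walk proof of the Erd\H{o}s--Taylor conjecture}, arXiv:math/0503108.

\bibitem{R2} J. Rosen, \emph{Tightness for thick points in two dimensions}, arXiv:2203.14394.

\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
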